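\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}}

\newcommand{\Abb}{{\mathbb A}}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dlog}{d\log}
\newcommand{\csm}{c_{\text{\rm SM}}}
\DeclareMathOperator{\Res}{Res}

\title[Zeros of logarithmic forms and poles of zeta functions]
{Zeros of logarithmic forms and poles of the celestial zeta function}
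\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every logarithmic pluricanonical form on a resolution of a function $f$
determines a pencil of logarithmic one-forms. We prove that each zero of
this pencil on the boundary yields a root of the Bernstein-Sato
polynomial of $f$, and that the absence of zeros forces cancellations in
the topological zeta function.

For functions admitting a resolution with nef log canonical divisor, this
proves the strong monodromy conjecture for all poles of order at least
$n-3$ in dimension $n$, and hence for all poles in dimension at most four.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%

\section{Introduction}\label{intro}

Let $f$ be a nonconstant regular function on a nonsingular complex variety
$X$ of dimension $n$. By integrating multiples of the divisor of $f$ over
the modification system of $X$, Paolo Aluffi obtains a `celestial' zeta
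function with values in a Chow group, and he points out that the monodromy
conjecture may be formulated for it (\cite{Alu}, \S6.4). Its identity
manifestation is the image under MacPherson's transformation of the
constructible function
$$x\mapsto Z_{x}(s)=\sum_I
\frac{\chi(E_I^\circ\cap\mu^{-1}(x))}{\prod_{i\in I}(\nu_i+N_is)}$$
(\cite{Alu}, \S5; the notation is recalled in \S\ref{resol}). The value at
$x$ is the local topological zeta function of Jan Denef and Fran\c cois
Loeser \cite{DL}. The {\em strong monodromy conjecture\/} predicts that
its poles are roots of the local Bernstein-Sato polynomial $b_{f,x}(s)$.

A proof must accomplish two things: it must produce roots from some of the
ratios $\nu_i/N_i$, and it must show that the other ratios cancel from the
sum. This paper isolates one geometric condition that bears on both tasks.
Let $\mu:V\to X$ be a log resolution with boundary $E$, and let $dx$ be a
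volume form on $X$. A section $\sigma$ of $m(K_V+E)$ and a number $\beta$
determine a logarithmic one-form
$$\eta=\frac1m\,\dlog\frac{(dx)^m}{\sigma}-\beta\,\dlog f\quad.$$
Our first result (Theorem~\ref{root}) holds for every $f$, in every
dimension: {\em if $\eta$ vanishes at a point of $E$ at which
$\sigma\ne0$, then $b_f(-\beta)=0$.\/} The zero need not be isolated, and
there is no ampleness or nonresonance hypothesis.

Thus, if $-\beta$ is not a root, then a large supply of one-forms have no
zeros. In \S\ref{cancel} we turn this into cancellations. The consequences
are simplest to state when $K_V+E$ is nef over $X$; we then call the
resolution {\em log minimal.\/} In this case every stratum cut out by
components with a common ratio $\beta$, and with nonzero Euler
characteristic over $x$, gives the root $-\beta$. Further, {\em every pole
of order at least $n-3$ is a root;\/} in particular, the conjecture holds
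for such functions if $n\le 4$ (Corollary~\ref{minimal}). For an arbitrary
$f$ the same conclusions hold over those points of the log canonical
modification at which the resolution is crepant (Theorem~\ref{main}).

We do not prove the monodromy conjecture in general, nor for all poles on
a log minimal resolution when $n\ge5$. What is missing is spelled out in
\S\ref{missing}.\vskip 6pt

The idea of obtaining a root from the nonvanishing of a residue of
$f^{-\beta}dx$ in twisted cohomology is due to Loeser, who used it to
prove the conjecture for plane curves \cite{Loe}. The conjecture for
hyperplane arrangements was reduced to the $n/d$ conjecture in \cite{BMT},
and has been proved by Dougal Davis and Ruijie Yang \cite{DY}; see also
Lei Wu \cite{Wu}. Alexander Esterov treats poles of order at least $n-1$,
for every $f$ \cite{Est}.

The work closest to ours is by Nero Budur, Quan Shi and Huaiqing Zuo, who
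obtain roots from the divisors on the log canonical modification
\cite{BSZ}. Along such a divisor a zero of $\eta$ can always be arranged
(\S\ref{known}). The new ground covered here lies inside the {\em
fibers\/} over that modification. These fibers are of log Calabi-Yau type,
the ratio $\nu/N$ varies along them, and no positivity is available.
Divisors of this kind also govern the birational zeta function of
\cite{BBNV}.

Positivity is replaced by a scaling argument (Lemma~\ref{scaling}), which
rests on Morihiko Saito's strictness theorem. The argument is in the
spirit of the linearity theorems of Green and Lazarsfeld \cite{GL}, and
of the use of Hodge modules by Popa and Schnell to find zeros of one-forms
\cite{PS}. Hodge modules with variable exponents are central in \cite{DY},
and the comparison of $\cD[s]f^s$ with a direct image from a resolution
goes back to Kashiwara \cite{Kas}. The use of Stokes' theorem in
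\S\ref{points} follows Denef and Jacobs \cite{DJ}. That a sum of terms
$1/\prod\alpha_i$ over the corners of a divisor should be controlled by
critical points is familiar from the scattering equations
(\cite{CHY}, \cite{Miz}).

%%%

\section{Twisted logarithmic complexes}\label{complexes}

\subsection{}\label{setup}
We work over $\Cbb$. A divisor is {\em snc\/} if it is reduced, with
normal crossings and nonsingular components.

Let $S$ be a nonsingular affine variety with \'etale coordinates
$y_1,\dots,y_l$. Let $g:T\to S$ be a projective morphism, with $T$
nonsingular of pure dimension $d$, and let $B=\sum B_i$ be an snc divisor
on $T$. Let $\cL$ be a line bundle on $T$, with a flat connection $\nabla$
having logarithmic poles along $B$. We consider the complex of sheaves
$$\cC(\cL)=\Omega^\bullet_T(\log B)\otimes\cL\,[\xi_1,\dots,\xi_l]\quad,
\qquad\text{with differential }\nabla+\xi\,dy\quad.$$
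Here the $\xi_k$ are polynomial variables, $\xi\,dy=\sum\xi_k\,dy_k$, and
one-forms act by exterior product. We will use two standard facts.

\begin{enumerate}
\item\label{homotopy} On $\cC(\cL)/\cC(\cL(-B_i))$, multiplication by the
residue of $\nabla$ along $B_i$ is homotopic to zero. The homotopy is
contraction with $x_i\,\partial/\partial x_i$, where $x_i$ is a local
equation of $B_i$; cf.~\cite{EV}.
\item\label{direct} Hence, if no residue is a positive integer, then
$\cC(\cL)$ is quasi-isomorphic to the complex with arbitrary poles along
$B$. Up to a shift by $d$, its hypercohomology then consists of the global
sections of the $\cD$-module direct image of $(\cL,\nabla)$ under
$T\smallsetminus B\to S$. By the Riemann-Hilbert correspondence, this is
zero if the derived direct image of the corresponding local system is
zero.
\end{enumerate}

\subsection{}\label{grading}
Fix a finite affine cover of $T$. Let $C$ be the total space of the
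alternating \v Cech complex of $\cC(\cL)$, and let $\delta$ be the \v Cech
differential; the usual signs are understood. Besides its cohomological
degree, $C$ carries a grading by {\em weight:\/} a cochain of $p$-forms,
multiplied by a monomial $\xi^\gamma$, has weight
$$|\gamma|+d-p\ \ge\ 0\quad.$$
The operators $\delta$ and $\xi\,dy$ preserve the weight, while $\nabla$
and the product with a logarithmic one-form lower it by one.

Let $\eta_1,\dots,\eta_r$ be closed logarithmic one-forms, and let
$\tau,\eps_1,\dots,\eps_r$ be variables of weight one. Then
$$\partial=\delta+\xi\,dy+\tau\nabla+\sum\eps_k\eta_k$$
is a weight-preserving differential on $C[\tau,\eps_1,\dots,\eps_r]$.

We say that $(\cL,\nabla)$ is {\em canonical\/} if it has finite monodromy
and all its residues lie in $[0,1)$. All the Hodge theory we need is
contained in the following statement.

\begin{theorem}[Saito]\label{strict}
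Let $(\cL,\nabla)$ be canonical, and let $\eta$ be a rational multiple of
$\dlog\varphi$, with $\varphi$ a unit on $T\smallsetminus B$. Then for all
$j\ge1$ the cohomology of
$$\bigl(C[\tau,\eps]/(\eps^j),\ \delta+\xi\,dy+\tau\nabla+\eps\eta\bigr)$$
has no $\tau$-torsion.
\end{theorem}

Here is the translation from \cite{Sai}. Give $\cO[e]/(e^j)$ the
connection $d+e\eta$, and declare $e^k$ to have Hodge type $(-k,-k)$. This
is a symmetric power of a Kummer extension, and hence an admissible
variation of mixed Hodge structure on $T\smallsetminus B$. Its tensor
product with $\cL$ is a direct summand of the complexification of such a
variation, and has canonical extension $\cL[e]/(e^j)$. By \cite{Sai},
Theorem~3.27 and Proposition~3.11, the logarithmic complex of this
extension represents the filtered de~Rham complex of the mixed Hodge
module obtained by direct image to $T$. Since $g$ is projective, the
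filtered direct image to $S$ is strict (\cite{Sai}, Theorem~2.14). The
complex in the statement is the Rees complex of the global sections of
this direct image, with $\eps=\tau e$; and strictness means precisely that
its cohomology has no $\tau$-torsion.

\subsection{}
We draw two consequences. The first will allow us to lift Bernstein's
equation to a resolution.

\begin{lemma}\label{free}
Assume that $(\cL,\nabla)$ is canonical, and that $g$ identifies
$T\smallsetminus B$ with an affine open subset of $S$. Let
$R=\Cbb[\tau,\eps_1,\dots,\eps_r]$. Then $(C\otimes R,\partial)$ is
homotopy equivalent over $R$ to a free $R$-module placed in degree $d$.
\end{lemma}

\begin{proof}
First set all $\eps_k=0$. For $\tau=1$ the cohomology is concentrated in
degree $d$, by \S\ref{setup}\,(\ref{direct}), since the direct image under
an affine open immersion is exact. Rescaling by the weight shows that the
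same holds for $C[\tau,\tau^{-1}]$. By Theorem~\ref{strict} with $j=1$,
the cohomology of $C[\tau]$ is then concentrated in degree $d$ and has no
$\tau$-torsion. Therefore the cohomology $H$ of $(C,\delta+\xi\,dy)$ is
concentrated in degree~$d$.

Choose a weight-preserving contraction of the latter complex onto $H$. The
perturbation $\tau\nabla+\sum\eps_k\eta_k$ strictly lowers the weight in
$C$, which is bounded below. So the homological perturbation lemma
applies, with finite sums, and gives a homotopy equivalence with
$H\otimes R$.
\end{proof}

\subsection{}
The second consequence allows us to discard $\nabla$ from the connection
$\nabla+\eta$, as far as forms of top degree are concerned.

\begin{lemma}\label{scaling}
Let $(\cL,\nabla)$ and $\eta$ be as in Theorem~\ref{strict}, and let
$\omega$ be a global section of $\Omega^d_T(\log B)\otimes\cL$. Assume
that $\omega$ is exact in $(C,\ \delta+\xi\,dy+\nabla+\eta)$. Then
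$\omega$ vanishes at every zero of $\eta\in H^0(\Omega^1_T(\log B))$.
\end{lemma}

\begin{proof}
Note that $\omega$ has weight zero, and is a cocycle for all values of
$\tau$ and $\eps$. Let $c_0+\dots+c_j$ be a primitive for $\tau=\eps=1$,
where $c_k$ has weight $k$ and $j\ge1$. Let $c=\sum\eps^{j-k}c_k$. The
element $\partial c-\eps^j\omega$ of $C[\tau,\eps]$ is homogeneous of
weight $j$ and vanishes for $\tau=\eps=1$, hence for $\tau=\eps$. Thus
$$\partial c=\eps^j\omega+(\tau-\eps)\,c'\quad,$$
with $c'$ homogeneous of weight $j-1$. Applying $\partial$ shows that $c'$
is a cocycle.

In the cohomology of $C[\tau,\eps]/(\eps^j)$ we have $\tau[c']=\eps[c']$,
and therefore $\tau^j[c']=\eps^j[c']=0$. By Theorem~\ref{strict},
$[c']=0$. But $C[\tau,\eps]$ and its quotient by $\eps^j$ coincide in
weight $j-1$, since all weights are nonnegative. So $c'$ is exact in
$C[\tau,\eps]$, and so is $\eps^j\omega$.

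Now set $\tau=0$, $\eps=1$, $\xi=0$. We find that $\omega$ has zero class
in the hypercohomology of the $\cO_T$-linear complex
$(\Omega^\bullet_T(\log B)\otimes\cL,\ \eta)$. If $\eta(p)=0$, evaluation
of $d$-forms at $p$ is a morphism from this complex to a skyscraper sheaf
in degree $d$. Hence $\omega(p)=0$.
\end{proof}

%%%

\section{From zeros to roots}\label{roots}

\subsection{}\label{resol}
Let $X$ and $f$ be as in \S\ref{intro}. A {\em log resolution\/} is a
projective morphism $\mu:V\to X$, with $V$ nonsingular, which is an
isomorphism over $X_f=X\smallsetminus f^{-1}(0)$, and such that the
reduced preimage $E=\sum E_i$ of $f^{-1}(0)$ is snc. We denote by $N_i$
the order of $f$ along $E_i$, and by $\nu_i-1$ the order of the jacobian
of $\mu$. For a set of indices $I$ we let $E_I=\cap_{i\in I}E_i$ and
$E_I^\circ=E_I\smallsetminus\cup_{i\notin I}E_i$. The {\em strata\/} are
the connected components of the $E_I$.

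The polynomial $b_{f,x}(s)$ is the monic polynomial $b$ of least degree
for which
\begin{equation}\tag{B}
b(s)f^s=P(s)f^{s+1}
\end{equation}
for some $P(s)\in\cD_X[s]$ defined near $x$. Our statements are local on
$X$. So we assume that $X$ is affine, with \'etale coordinates
$x_1,\dots,x_n$, and we write $dx$ for $dx_1\wedge\dots\wedge dx_n$ and
for its pull-backs.

\begin{theorem}\label{root}
Let $\sigma\in H^0(V,m(K_V+E))$, with $m\ge1$, and let $p\in E$ be a point
such that $\sigma(p)\ne0$. Let $u$ be the rational function
$(dx)^m/\sigma$. Assume that for some number $\beta$ the form
$$\eta=\frac1m\,\dlog u-\beta\,\dlog f$$
vanishes at $p$, as a section of $\Omega^1_V(\log E)$. Then
$b_{f,\mu(p)}(-\beta)=0$.
\end{theorem}

The proof takes up the rest of this section. Shrinking $X$, we may assume
that (B) holds on $X$ with $b=b_{f,\mu(p)}$. If $E_j$ contains $p$, then
the residue $\nu_j-\beta N_j$ of $\eta$ is zero. So $\beta$ is rational;
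replacing $\sigma$ by a power, which does not change $\eta$, we may assume
that $m\beta\in\Zbb$.

\subsection{}\label{lattice}
Let $T\to V$ be a projective birational morphism, which is an isomorphism
where $\sigma\ne0$, such that $T$ is nonsingular and the preimage
$B=\sum B_i$ of $E\cup\{\sigma=0\}$ is snc. The function $1/u$ is regular
on $X_f$, and $T\smallsetminus B$ is the affine open subset of $X_f$ where
it is not zero.

Define $N_i\ge0$ and $\nu_i$ for the components of $B$ as in
\S\ref{resol}. The form $\sigma$ pulls back to a regular section of
$m(K_T+B)$; denote by $ma_i\ge0$ its order along $B_i$. Then $u$ has order
$m(\nu_i-a_i)$ along $B_i$. Set
$$\cL=\cO_T\Bigl(\sum(\lfloor a_i\rfloor-\nu_i)B_i\Bigr)\quad,\qquad
\nabla=d-\frac1m\,\dlog u\quad.$$
These have the following properties.
\begin{itemize}
\item The residue of $\nabla$ along $B_i$ is $a_i-\lfloor a_i\rfloor$, and
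the monodromy is finite. So $(\cL,\nabla)$ is canonical.
\item The form $dx$ is a section of $\Omega^n_T(\log B)\otimes\cL$, since
$a_i\ge0$. It generates this sheaf at $p$, since $a_i=0$ if $p\in B_i$.
\item Over $X_f$ the sheaf $\cL$ contains $\cO_T$. Indeed, if $N_i=0$ then
$1/u$ is regular along $B_i$, and hence $a_i\ge\nu_i$.
\end{itemize}
For a variable $w$ we have
$$\nabla_w:=\nabla+\eta+w\,\dlog f=d+(w-\beta)\,\dlog f\quad.$$
We form the complexes of \S\ref{complexes} for $T\to X$, writing
$\xi\cdot d\underline x$ for $\sum\xi_k\,dx_k$. Let $M$ be the $n$-th
cohomology of $(C[w],\ \delta+\xi\cdot d\underline x+\nabla_w)$. Apply
Lemma~\ref{free} to the forms $\eta$ and $\dlog f$, and specialize to
$\tau=\eps_1=1$, $\eps_2=w$. This shows that {\em $M$ is a free
$\Cbb[w]$-module.\/}

\subsection{}
\begin{claim}\label{lift}
There is an $h\in\cO(X)[\xi,w]$ such that
$b(w-\beta)\,[dx]=[fh\,dx]$ in $M$.
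\end{claim}

\begin{proof}
Let $s=w-\beta$, and let $D_k=f^{-s}\circ(\partial/\partial x_k)\circ f^s$,
acting on $\cO(X_f)[\xi,w]$. Writing the derivatives in $P(s)$ on the
left, (B) reads
$$b(s)=\sum_\gamma D^\gamma(h_\gamma f)\quad,\qquad
h_\gamma\in\cO(X)[w]\quad.$$
In the complex
$(\Omega^\bullet(X_f)[\xi,w],\ \nabla_w+\xi\cdot d\underline x)$ every
form $(D_kq+\xi_kq)\,dx$ is exact. So, with
$h=\sum(-\xi)^\gamma h_\gamma$, the form
$$\kappa=\bigl(b(s)-fh\bigr)\,dx$$
has a primitive which is regular on $X_f$. By the third property in
\S\ref{lattice}, this primitive pulls back to a section of
$\cC(f^{-k}\cL)[w]$ for $k\gg0$.

The sheaf $f^{-k}\cL$ is obtained from $\cL$ by adding, one at a time,
components $B_i$ with $N_i>0$. At each step the residue of $\nabla_w$
along $B_i$ has the form $c+N_iw\ne0$. By
\S\ref{setup}\,(\ref{homotopy}), the inclusion of $\cC(\cL)[w]$ in
$\cC(f^{-k}\cL)[w]$ becomes a quasi-isomorphism over $\Cbb(w)$. Thus
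$[\kappa]$ is a torsion element of the free module $M$, and it must be
zero.
\end{proof}

\subsection{}
{\em Proof of Theorem~\ref{root}.\/} Let $Z$ be a component of $B$
containing $p$, and let $B_Z$ be the divisor cut on $Z$ by the other
components. Both $\nabla$ and $\eta$ have zero residue along $Z$, so they
restrict to $Z$. The restriction of $(\cL,\nabla)$ is canonical. Further,
$\eta=\frac1m\,\dlog\varphi$ with $\varphi=uf^{-m\beta}$, and $\varphi$
restricts to a unit on $Z\smallsetminus B_Z$. So Lemma~\ref{scaling}
applies to $Z\to X$.

Set $w=0$ in Claim~\ref{lift}, and apply the residue morphism
$$\Res_Z:\ \Omega^\bullet_T(\log B)\otimes\cL[\xi]\longrightarrow
\Omega^{\bullet-1}_Z(\log B_Z)\otimes\cL|_Z[\xi]\quad,$$
which is compatible with the differentials. Since $f$ vanishes on $Z$, we
find that $b(-\beta)\Res_Z(dx)$ is exact. As $\eta|_Z$ vanishes at $p$,
Lemma~\ref{scaling} shows that $b(-\beta)\Res_Z(dx)$ vanishes at $p$. But
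$\Res_Z(dx)$ is a generator at $p$. Hence $b(-\beta)=0$.\qed

%%%

\section{Cancellations in the absence of zeros}\label{cancel}

\subsection{}\label{data}
This section does not refer to $X$, and uses the following data:
\begin{itemize}
\item $V$ is nonsingular of pure dimension $n$, and $E=\sum E_i$ is an snc
divisor on~$V$;
\item $\rho:V\to\Abb^l$ is a projective morphism with connected fibers,
and $y_1,\dots,y_l$ are the coordinates of $\Abb^l$;
\item $\sigma$ is a nowhere vanishing section of $m(K_V+E)$;
\item $f$ and $\varphi$ are rational functions on $V$, with divisors
$\sum N_iE_i$ and $m\sum\alpha_iE_i$, where all $N_i>0$; and
$\eta=\frac1m\,\dlog\varphi$.
\end{itemize}
We assume throughout the section that
\begin{equation}\tag{$*$}
\text{for all $p\in E$, $\eta(p)$ is not in the span of the $dy_k(p)$ in
$\Omega^1_V(\log E)(p)$.}
\end{equation}
For $y\in\Abb^l$ and $0\le k\le n$, let
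$$Z_y^{(k)}(w)=\sum_{|I|=k}\frac{\chi(E_I^\circ\cap\rho^{-1}(y))}
{\prod_{i\in I}(\alpha_i+N_iw)}\quad.$$

\begin{theorem}\label{orders}
Let $y\in\Abb^l$.
\begin{enumerate}
\item If $J\ne\emptyset$ and $\alpha_j=0$ for all $j\in J$, then
$\chi(T\cap E_J^\circ\cap\rho^{-1}(y))=0$ for every component $T$ of
$E_J$.
\item The order of the pole of $Z_y^{(k)}$ at $w=0$ is at most
$\max(k-2,0)$.
\item The functions $Z_y^{(n)}$ and $Z_y^{(n-1)}$ are regular at $w=0$.
\end{enumerate}
\end{theorem}

The first two statements are topological, and are proved in
\S\ref{topol}. The third is proved by integration, in \S\ref{points} and
\S\ref{curves}.

\subsection{}\label{constant}
We say that a stratum $T$ is {\em resonant\/} if it is a component of
$E_J$, with $J\ne\emptyset$ and $\alpha_j=0$ for all $j\in J$. Let $D_T$
be the divisor cut on $T$ by the other components of $E$, and let
$T^\circ=T\smallsetminus D_T$. Then $\varphi$ restricts to a unit on
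$T^\circ$, and $\eta|_T$ lies in the subbundle $\Omega^1_T(\log D_T)$ of
$\Omega^1_V(\log E)|_T$.

\begin{lemma}\label{product}
Let $T$ be resonant, and let $L$ be a local system on $T^\circ$. Then the
complex $K=R(\rho,\varphi)_*L$ on $\Abb^l\times\Cbb^*$ is locally constant
along $\Cbb^*$. That is, its inverse image on $\Abb^l\times\Cbb$ under the
exponential map is the pull-back of a constructible complex $K_0$ on
$\Abb^l$.
\end{lemma}

\begin{proof}
After a sequence of blow-ups of strata $\widetilde T\to T$, the function
$\varphi$ extends to a morphism to $\Pbb^1$, and
$\widetilde T\to\Abb^l\times\Pbb^1$ is proper. The logarithmic cotangent
bundle of $\widetilde T$ is the pull-back of that of $T$.

The singular support of the direct image of $L$ to $\widetilde T$ is
contained in the union of the conormal bundles of the strata. By
\cite{KS}, Proposition~5.4.4, a covector $\sum c_k\,dy_k+c\,dt/t$ can be
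in the singular support of $K$ only if $\sum c_k\,dy_k+cm\,\eta$ is
conormal to a stratum at some point over $\Abb^l\times\Cbb^*$. The latter
form then vanishes at that point as a logarithmic form, and $(*)$ gives
$c=0$. The statement follows from \cite{KS}, Proposition~5.4.5, since
$\Cbb$ is contractible.
\end{proof}

Thus $K_0$ carries a monodromy automorphism $\Theta$. The nearby cycles of
$K$ at $t=0$ and at $t=\infty$ are both given by $K_0$, with monodromies
$\Theta$ and $\Theta^{-1}$.

\subsection{}\label{topol}
{\em Proof of Theorem~\ref{orders}, (1) and (2).\/} Let $T\subset E_J$ be
resonant, and take $L=\Qbb$ in Lemma~\ref{product}. The stalk of $K$ at
$(y,t)$ has Euler characteristic
$\chi(T^\circ\cap\rho^{-1}(y)\cap\varphi^{-1}(t))$, since direct images
with and without proper supports define the same constructible function.
This number does not depend on $t$, and $\chi(\Cbb^*)=0$. This proves (1).

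Next, let $\chi_i=\chi(T\cap E^\circ_{J\cup\{i\}}\cap\rho^{-1}(y))$ for
$i\notin J$. Nearby cycles commute with proper direct image. So the zeta
function of $\Theta$ on the stalk of $K_0$ at $y$ may be computed on
$\widetilde T$ by A'Campo's formula \cite{AC}. Points lying on two or more
boundary components contribute trivially. So do the exceptional divisors
of $\widetilde T\to T$, whose open parts are bundles of
positive-dimensional tori over open strata of $T$. With the appropriate
sign convention, the zeta functions at $0$ and at $\infty$ are therefore
$$\prod_{\alpha_i>0}(1-z^{m\alpha_i})^{\chi_i}\qquad\text{and}\qquad
\prod_{\alpha_i<0}(1-z^{-m\alpha_i})^{\chi_i}\quad.$$
These are equal: indeed, $\Theta$ is defined over $\Qbb$ and its
eigenvalues are roots of unity, so that $\Theta$ and $\Theta^{-1}$ have
the same characteristic polynomials. The polynomials $1-z^e$, $e\ge1$, are
multiplicatively independent. Hence
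$\sum_{\alpha_i=a}\chi_i=\sum_{\alpha_i=-a}\chi_i$ for all $a>0$, and
\begin{equation}\tag{$\dagger$}
\sum_{\alpha_i\ne0}\frac{\chi_i}{\alpha_i}=0\quad.
\end{equation}

Now consider $Z_y^{(k)}$, for $k\ge1$. By (1), the terms in which all
$\alpha_i$ vanish are zero. If $k\ge2$, the coefficient of $w^{-(k-1)}$ is
then a linear combination of the sums~$(\dagger)$, as $T$ ranges over the
resonant strata of codimension $k-1$. This proves (2).\qed

\subsection{}\label{links}
We will need a theorem of J\'anos Koll\'ar (\cite{Kol}, Theorem~4.40), in
the following form. {\em Consider a projective morphism with connected
fibers, from an snc pair whose log canonical divisor is $\Qbb$-linearly
trivial. Fix a point of the target, not necessarily closed, and consider
the strata that are minimal among those whose image contains it. Any two
of them are joined by a chain of such strata, in which consecutive members
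are divisors in a common stratum having the same image.\/} In particular,
they all have the same dimension.

\begin{lemma}\label{linked}
\begin{enumerate}
\item The absolute value of the residue $\Res_P\sigma$ is the same for all
zero-dimensional strata $P$ lying over a given point $y$.
\item If $C$, $C'$ are one-dimensional strata mapping onto the same curve
$\Gamma\subset\Abb^l$, then their open parts $C^\circ$ and $C'^\circ$ are
isomorphic over $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $P\ne P'$ lie on a one-dimensional stratum
contracted to $y$. This complete curve has a log canonical divisor of
degree zero, so it is a $\Pbb^1$ with boundary $P+P'$. The residue of
$\sigma$ on it is a constant multiple of $(dt/t)^m$, for a suitable
coordinate $t$.

(2) We may assume that $C\ne C'$ lie in a two-dimensional stratum $S$ with
image~$\Gamma$. Let $S\to\Gamma'$ be the Stein factorization. The general
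fiber meets both $C$ and $C'$; as above, it is a $\Pbb^1$ with exactly two
boundary points. So $C$ and $C'$ are sections, and $C\cong\Gamma'\cong C'$
over $\Gamma$. If $C$ contains a zero-dimensional stratum over
$\gamma\in\Gamma'$, then all minimal strata of $S$ over $\gamma$ are
points, by Koll\'ar's theorem; and $C'$ contains one of them. By symmetry,
the isomorphism matches the boundaries.
\end{proof}

\subsection{}\label{acyc}
Let $\cL=\cO_V(-K_V-E)$, and let $\omega$ be the tautological generator of
$\Omega^n_V(\log E)\otimes\cL$. The section $\sigma$ trivializes
$\cL^{\otimes m}$. So it gives $\cL$ a flat unitary connection $\nabla$
without poles, and we may think of $\omega$ as $\sigma^{1/m}$. Consider
the complex $\cC(\cL)$ relative to $\rho$, with differential
$$\nabla_{\eps,w}=\nabla+\eps\eta+w\,\dlog f+\xi\,dy\quad.$$
Let $A$ be the sum of the components $E_i$ for which $\alpha_i=0$.

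\begin{claim}\label{acyclic}
For $w=0$ and all but countably many $\eps\in\Cbb$, the complex
$\cC(\cL)/\cC(\cL(-A))$ has zero hypercohomology.
\end{claim}

\begin{proof}
By the Mayer-Vietoris resolution of $\cO_A$, it suffices to treat the
restriction of $\cC(\cL)$ to a resonant stratum $T\subset E_J$. Filter
this restriction by the number of logarithmic poles along the $E_j$,
$j\in J$. The graded pieces are direct sums of shifts of
$$\Omega^\bullet_T(\log D_T)\otimes\cL|_T[\xi]\quad,\qquad
\text{with differential }\nabla+\eps\eta|_T+\xi\,dy\quad.$$
For $\eps\notin\Qbb$ no residue $\eps\alpha_i$ is a positive integer. By
\S\ref{setup}\,(\ref{direct}), we have to show that the direct image of
$L\otimes\varphi^{-\eps/m}$ from $T^\circ$ to $\Abb^l$ is zero, where $L$
is the local system of $\nabla$. By Lemma~\ref{product} this direct image
is, up to a shift, the cone of the endomorphism
$e^{-2\pi i\eps/m}\Theta-1$ of $K_0$. By constructibility $\Theta$ has
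only finitely many eigenvalues on the stalks of $K_0$, and the claim
follows.
\end{proof}

\subsection{}\label{points}
{\em Regularity of $Z_y^{(n)}$.\/} Choose a compactly supported $C^\infty$
function $\psi$ on $\Abb^l$, equal to $1$ at $y$ and to $0$ at the other
images of zero-dimensional strata. Let
$$I(\eps,w)=\int_V|\varphi|^{2\eps/m}\,|f|^{2w}\,(\rho^*\psi)\;
\omega\wedge\overline\omega\quad.$$
Write $\lambda_i=\eps\alpha_i+wN_i$. In local coordinates $x_i$ adapted to
$E$, the integrand is $\prod|x_i|^{2\lambda_i-2}$ times a smooth form
depending holomorphically on $(\eps,w)$. Thus $I$ converges if all
$\lambda_i$ have positive real part, and extends to a meromorphic function
on~$\Cbb^2$.

Near the origin $I=h/\prod\lambda_i$, with $h$ holomorphic. Expanding $h$
writes $I$ as a series of homogeneous rational functions $I_q$, of degrees
$q\ge-n$. The residue of the distribution $|x|^{2\lambda-2}$ at
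$\lambda=0$ is a nonzero multiple of the Dirac distribution, so
$$I_{-n}(\eps,w)=c\sum_{P\in\rho^{-1}(y)}
\frac{|\Res_P\sigma|^{2/m}}{\prod_{E_i\ni P}\lambda_i}\quad,
\qquad c\ne0\quad,$$
where $P$ ranges over the zero-dimensional strata. By
Lemma~\ref{linked}\,(1), $I_{-n}(1,w)$ is a nonzero constant multiple of
$Z_y^{(n)}(w)$. If the line $w=0$ is not in the polar divisor of $I$, then
it is not in the polar divisor of any $I_q$. So it suffices to prove that
$I(\eps,w)$ is regular at $w=0$ for all irrational $\eps$ for which
Claim~\ref{acyclic} holds.

Fix such an $\eps$. By Claim~\ref{acyclic} and induction on the power of
$w$, the inclusion $\cC(\cL(-A))\subset\cC(\cL)$ induces an isomorphism in
hypercohomology over $\Cbb[w]/(w^{n})$. Pass to the Dolbeault resolution,
and keep the components of type $(n,0)$. We obtain an identity
$$\omega=\omega'+\nabla_{\eps,w}\,\kappa+w^{n}\omega''\quad,$$
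in which only the $(1,0)$ part of the connection appears. Here $\omega'$,
$\omega''$, $\kappa$ are polynomials in $\xi$ and $w$, whose coefficients
are $C^\infty$ sections of $\Omega^n_V(\log E)\otimes\cL(-A)$,
$\Omega^n_V(\log E)\otimes\cL$, and $\Omega^{n-1}_V(\log E)\otimes\cL$
respectively.

For a $C^\infty$ section $a$ of $\Omega^n_V(\log E)\otimes\cL$, let
$$\langle a\,\xi^\gamma\rangle=\int_V|\varphi|^{2\eps/m}\,|f|^{2w}\,
\rho^*\Bigl(\frac{\partial^{|\gamma|}\psi}{\partial y^\gamma}\Bigr)\;
a\wedge\overline\omega\quad,$$
and extend by $\Cbb[w]$-linearity. These are meromorphic functions of $w$,
with poles of order at most $n$, and $I=\langle\omega\rangle$. We examine
the three terms.
\begin{itemize}
\item For $\operatorname{Re}w\gg0$, Stokes' theorem gives
$\langle\nabla_{\eps,w}\kappa\rangle=0$; the antiholomorphic derivatives
play no r\^ole, since $\overline\omega$ has type $(0,n)$. So this term is
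identically zero.
\item The term $w^n\langle\omega''\rangle$ is regular at $w=0$.
\item In $\langle\omega'\rangle$, a component of $A$ contributes a factor
$x_i|x_i|^{2\lambda_i-2}$, which is locally integrable for $\lambda_i$
near $0$. Any other component causes poles only when $\lambda_i$ is an
integer, while for $w=0$ we have $\lambda_i=\eps\alpha_i\notin\Qbb$. So
this term is regular at $w=0$ as well.
\end{itemize}
Hence $I$ is regular at $w=0$, as needed.\qed

\subsection{}\label{curves}
{\em Regularity of $Z_y^{(n-1)}$.\/} We may assume $n\ge2$. For a
one-dimensional stratum $C$, write
$r_C(w)=1/\prod_{E_i\supset C}(\alpha_i+N_iw)$. If $C$ is contracted by
$\rho$, then $\chi(C^\circ)=-(K_V+E)\cdot C=0$. Group the other strata
according to their images~$\Gamma$. By Lemma~\ref{linked}\,(2),
$Z_y^{(n-1)}$ is an integer combination of the functions
$$r_\Gamma(w)=\sum_{\rho(C)=\Gamma}r_C(w)\quad.$$

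Let $H$ be a general affine hyperplane in $\Abb^l$, with equation
$\ell=0$, and let $V'=\rho^{-1}(H)$. By Bertini's theorem $V'$ is
nonsingular and transversal to all strata. It carries data as in
\S\ref{data}, with the residue of $\sigma/\ell^m$ in place of $\sigma$.
Condition $(*)$ is inherited, since the conormal bundle of $V'$ is spanned
by $d\ell$.

Let $y'\in H\cap\Gamma$. All strata $C$ with image $\Gamma$ have the same
degree $e$ over $\Gamma$, by Lemma~\ref{linked}\,(2). So the sum over the
zero-dimensional strata of $V'$ lying over $y'$ equals $e\,r_\Gamma(w)$.
This is regular at $w=0$, by \S\ref{points} applied to $V'$. The proof of
Theorem~\ref{orders} is now complete.\qed

%%%

\section{Applications}\label{applications}

\subsection{}\label{lcmod}
We return to an arbitrary function $f$ on $X$. By a theorem of Yuji Odaka
and Chenyang Xu \cite{OX}, the reduced divisor of $f$ has a {\em log
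canonical modification\/} $\pi:Y\to X$. This is a projective morphism from
a normal variety, and an isomorphism over $X_f$; if $E_Y$ denotes the
reduced preimage of $f^{-1}(0)$, then $(Y,E_Y)$ is log canonical and
$K_Y+E_Y$ is $\pi$-ample.

Let $\mu:V\to X$ be a log resolution factoring through a morphism
$\rho:V\to Y$. For $y\in Y$ set
$$Z_y(s)=\sum_I\frac{\chi(E_I^\circ\cap\rho^{-1}(y))}
{\prod_{i\in I}(\nu_i+N_is)}\quad.$$
The function $x\mapsto Z_x(s)$ is the push-forward of the constructible
function $y\mapsto Z_y(s)$. In particular, $Z_x(s)$ is an integer
combination of finitely many $Z_y(s)$, with $\pi(y)=x$.

\begin{defin}
A point $y\in Y$ is {\em crepant\/} if $K_V+E=\rho^*(K_Y+E_Y)$ over a
neighborhood of $y$.
\end{defin}

\begin{theorem}\label{main}
Let $y\in Y$ be crepant, let $x=\pi(y)$, and let $\beta$ be a rational
number such that $b_{f,x}(-\beta)\ne0$. Then
\begin{enumerate}
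\item $\chi(T\cap E_J^\circ\cap\rho^{-1}(y))=0$ for every component $T$ of
$E_J$, whenever $J\ne\emptyset$ and $\nu_j/N_j=\beta$ for all $j\in J$;
\item the order of the pole of $Z_y(s)$ at $-\beta$ is at most
$\max(n-4,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Shrink $X$ so that it is as in \S\ref{resol}, and (B) holds on $X$ with
$b=b_{f,x}$. Then $-\beta$ is not a root of the Bernstein-Sato polynomial
at any point of $X$, and $K_Y+E_Y$ is ample. Since $(Y,E_Y)$ is log
canonical, sections of multiples of $K_Y+E_Y$ pull back to sections of the
corresponding multiples of $K_V+E$.

Choose $m$ such that $m\beta\in\Zbb$ and $m(K_Y+E_Y)$ is Cartier, and a
section $\sigma$ of this divisor such that $Y'=\{\sigma\ne0\}$ is an
affine neighborhood of $y$ consisting of crepant points. Embed $Y'$ as a
closed subvariety of $\Abb^l$ by functions $y_1,\dots,y_l$. On
$\rho^{-1}(Y')$ we have data as in \S\ref{data}, with
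$$\varphi=f^{-m\beta}\,(dx)^m/\sigma\quad,\qquad
\alpha_i=\nu_i-\beta N_i\quad.$$
The fibers of $\rho$ are connected since $Y$ is normal.

We verify $(*)$. Assume that $\eta(p)=\sum c_k\,dy_k(p)$ at a point
$p\in E$ over $Y'$. Choose $r\ge1$ such that all $y_k\sigma^r$ extend to
sections of $rm(K_Y+E_Y)$ on $Y$, and let
$$\sigma'=\sigma^r\cdot\Bigl(1+rm\sum c_k\,(y_k-y_k(p))\Bigr)\quad.$$
Then $\sigma'(p)\ne0$, and the one-form associated with $\sigma'$ and
$\beta$ takes at $p$ the value $\eta(p)-\sum c_k\,dy_k(p)=0$. This
contradicts Theorem~\ref{root}.

So Theorem~\ref{orders} applies, and gives (1). As
$Z_y(s)=\sum_kZ_y^{(k)}(s+\beta)$, it also gives (2): the terms with
$k\ge n-1$ are regular at $-\beta$, and the others have poles of order at
most $\max(n-4,0)$.
\end{proof}

\subsection{Log minimal resolutions}
Assume that $K_V+E$ is nef over $X$. Then $(V,E)$ is its own minimal model
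over $X$. So it maps to its log canonical model $Y$, and every point of
$Y$ is crepant. Note that the existence of such a resolution depends only
on the support of the divisor of $f$.

\begin{corol}\label{minimal}
Assume that $f$ has a log minimal resolution, and let $x\in X$.
\begin{enumerate}
\item If $J\ne\emptyset$, $\nu_j/N_j=\beta$ for all $j\in J$, and
$\chi(E_J^\circ\cap\mu^{-1}(x))\ne0$, then $b_{f,x}(-\beta)=0$.
\item Every pole of $Z_x(s)$ of order at least $n-3$ is a root of
$b_{f,x}(s)$.
\item If $n\le4$, then every pole of $Z_x(s)$ is a root of $b_{f,x}(s)$.
\end{enumerate}
\end{corol}

\begin{proof}
Push forward the statements of Theorem~\ref{main} from $Y$ to $X$.
\end{proof}

MacPherson's transformation is linear. Hence (2) and (3) also hold for the
identity manifestation of the celestial zeta function, and for the global
topological zeta function, with the global polynomial $b_f$ in place of
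$b_{f,x}$.

\subsection{Chern numbers}
The numbers $c_1^i\cdot c_{d-i}$ arise in \cite{Alu} as invariants of
$K$-equivalence. Their logarithmic versions detect roots.

\begin{corol}\label{chern}
Let $T$ be a stratum of dimension $d$ of a log minimal resolution,
contracted to a point $x$ and cut out by components with a common ratio
$\beta$. If one of the Chern numbers $c_1^i\cdot c_{d-i}$ of
$\Omega^1_T(\log D_T)$, $0\le i\le d$, is not zero, then
$b_{f,x}(-\beta)=0$.
\end{corol}

\begin{proof}
Otherwise the characteristic function of $T^\circ$ pushes forward to zero
on $\pi^{-1}(x)$, by Theorem~\ref{main}\,(1). Hence so does
$\csm(T^\circ)$, which is the total Chern class of the dual of
$\Omega^1_T(\log D_T)$. Since $c_1=K_T+D_T$ is pulled back from $Y$, all
the stated numbers vanish by the projection formula.
\end{proof}

%%%

\section{Examples}\label{examples}

\subsection{}\label{known}
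Two known theorems serve as checks. Let $E_j$ be a component which is not
contracted in $Y$, let $\beta=\nu_j/N_j$, and let $p$ be a general point
of $E_j$. Then $\rho$ is an isomorphism near $p$, so that $\rho(p)$ is
crepant and $\chi(E_j^\circ\cap\rho^{-1}\rho(p))=1$. By
Theorem~\ref{main}\,(1), $-\beta$ is a root of $b_f$, in agreement with
\cite{BSZ}.

Next, let $f$ be a product of $d$ linear forms, defining an essential and
indecomposable arrangement in $\Abb^n$. Blowing up all the flats gives a
log minimal resolution, since $\Omega^1_V(\log E)$ is generated by the
logarithmic differentials of the linear forms. The open part of the first
exceptional divisor has nonzero Euler characteristic. So
Corollary~\ref{minimal}\,(1) gives $b_f(-n/d)=0$, in agreement with
\cite{DY} and \cite{Wu}.

\subsection{}
Here is the simplest root coming from the interior of a fiber of $\rho$.
Let $f=z^a(xy-z^2)^b$ on $\Abb^3$, with $a\ne b$ positive. The reduced
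divisor is log canonical, so $Y=X$; the ratios visible on $Y$ are $1/a$
and $1/b$. The blow-up of the origin is a log minimal resolution, and its
exceptional plane has ratio $\beta=3/(a+2b)$. Take
$$\sigma=\frac{dx\wedge dy\wedge dz}{z\,(xy-z^2)}\quad.$$
In the chart with coordinates $z$, $x'=x/z$, $y'=y/z$, we have
$$\eta=(1-b\beta)\,\dlog(x'y'-1)\quad.$$
This vanishes at the point $x'=y'=z=0$. So $-3/(a+2b)$ is a root.

By contrast, take $f=x^ay^b$ with $a\ne b$, and blow up the origin of
$\Abb^2$. On the exceptional line $\eta$ restricts to a nonzero multiple
of $\dlog(x/y)$, which has no zeros. Accordingly, the candidate pole
$-2/(a+b)$ cancels.

\subsection{}
It is essential in Theorem~\ref{root} that $\sigma$ be defined on $V$, and
not merely on a component of $E$. Take $f=x_1$ on $\Abb^3$, so that
$b_f(s)=s+1$. Blow up the origin, and then a general curve of large degree
in the exceptional plane. The open part of the plane is now of log general
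type, and carries logarithmic pluricanonical forms with arbitrary first
jet at a general point. Yet its ratio is $3$.

%%%

\section{The remaining terms}\label{missing}

\subsection{}
For a log minimal resolution, Theorem~\ref{orders} disposes of the strata
of codimension $1$, $2$, $n-1$ and $n$. For the intermediate codimensions
it only lowers the order of the pole. The full conjecture for these
functions would follow if $(*)$ implied that $Z_y^{(k)}$ is regular at
$w=0$ for $3\le k\le n-2$ as well. This is a statement about log
Calabi-Yau pairs, in which the Bernstein-Sato polynomial no longer
appears. We have not been able to prove it; the first open case is $n=5$,
$k=3$.

\subsection{}
A general function does not have a log minimal resolution, and
Theorem~\ref{main} says nothing about the points of $Y$ that are not
crepant. This is a real restriction. For instance, let
$f=x_1^2+\dots+x_n^2$, with $n\ge3$. Every logarithmic pluricanonical form
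vanishes along the exceptional divisor of the blow-up of the origin, so
Theorem~\ref{root} does not detect the root $-n/2$. The residues of the
zeta function along such divisors are celestial integrals with
multiplicities below $-1$, of the kind discussed in \S8 of \cite{Alu}.
Relating their vanishing to $b_f$ will require another idea.

%%%

\end{document}
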